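\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bernstein's inequality for self-reciprocal polynomials]
{The sharp Bernstein inequality for self-reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1970s, Q.~I. Rahman asked for the sharp form of Bernstein's inequality for complex polynomials satisfying $P(z)=z^nP(1/z)$. Since 1985 the best constant has been known to lie between $n-1$ and roughly $n-\frac12$. We prove that it is at most $\frac12(n-2+\sqrt{n^2+4})$, that this value is attained exactly when $n\equiv2\pmod4$, and we find all extremal polynomials for these $n$. In the remaining degrees we express the best constant through one elliptic integral and evaluate it up to an error $o(n^{-2})$.
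\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Rahman's problem}
For a polynomial $P$, write $\norm P=\max_{|z|=1}|P(z)|$. Bernstein's inequality states that $\norm{P'}\le n\norm P$ whenever $\deg P\le n$. For self-inversive polynomials, whose coefficients satisfy $a_j=\overline{a_{n-j}}$, one has the identity $\norm{P'}=\frac n2\norm P$; see \cite{OR74}. Dropping the complex conjugation leads to the class of \emph{self-reciprocal} polynomials,
\[
\mathcal R_n=\{P\in\mathbb C[z]:\ \deg P\le n,\ P(z)=z^nP(1/z)\}.
\]
The following problem was proposed by Rahman and first studied by Govil, Jain and Labelle \cite{GJL76}; see the survey \cite{GM99}.

\begin{prob}[Rahman]\label{prob}
For $n\ge2$, determine
\[
C_n=\max\{\norm{P'}:\ P\in\mathcal R_n,\ \norm P\le1\}.
\]
\end{prob}

We begin with the results known under additional hypotheses. Govil, Jain and Labelle \cite{GJL76} obtained the constant $n/\sqrt2$ when all zeros of $P$ lie in the left half-plane, or all lie in the right half-plane. Aziz \cite{Azi83} obtained the same constant when the coefficients lie in one quadrant. The value $C_2=\sqrt2$ is elementary. In the opposite direction, Dewan and Govil \cite{DG83} proved that $\norm{P'}\ge\frac n2\norm P$ on all of $\mathcal R_n$.

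For the full class, Frappier, Rahman and Ruscheweyh \cite{FRR85a,FRR85b} showed that the constant is far larger than $n/\sqrt2$:
\begin{equation}\label{eq:FRR}
n-1\le C_n\le n-\frac12+\frac1{2(n+1)}.
\end{equation}
To our knowledge, these bounds have not been improved for general $n$, and $C_n$ has not been determined for any $n\ge3$.

\subsection{Main results}
Put
\[
\mu_n=\frac{n-2+\sqrt{n^2+4}}2=n-1+\frac1n+O(n^{-3}),
\qquad
\rho_n=\frac{\sqrt{n^2+4}-2}{n}.
\]
Our main theorem improves both sides of \eqref{eq:FRR} in every degree.

\begin{thm}\label{thm:main}
Let $n\ge2$. Then $C_n>n-1$, and every $P\in\mathcal R_n$ satisfies
\begin{equation}\label{eq:main}
\norm{P'}\le\frac{n-2+\sqrt{n^2+4}}2\,\norm P.
\end{equation}
For $P\ne0$, equality holds if and only if $n\equiv2\pmod4$ and $P$ is a constant multiple of one of the two polynomials
\begin{equation}\label{eq:extremal}
P_\pm(z)=(1\pm i\rho_nz)^2+z^{n-2}(z\pm i\rho_n)^2 .
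\end{equation}
\end{thm}

In the other degrees our answer to Problem~\ref{prob} is exact but implicit; we do not obtain a closed form. Put $m=n/2$. Given $t_0\in(0,\pi)$, $B\in\R$ and $V>0$, write $x_0=\cos t_0$ and $s=\sin t_0$, and define $\eps>0$ by
\begin{equation}\label{eq:eps}
\eps^2(B^2+m^2s^2)=s^2+\frac{V^2x_0^2}{m^2}.
\end{equation}
With $x=\cos t$, let
\begin{equation}\label{eq:data}
\begin{aligned}
N&=\eps^2\Bigl|s+\frac{x_0-x}{s}(B+ims)\Bigr|^2,
& W&=N+1-x^2,\\
H&=V\,\frac{1-x_0x}{s}+\frac{ms\eps^2(1-x^2)}{N},
& \psi(t)&=\int_0^t\frac{H}{\sqrt W}\,dt .
\end{aligned}
\end{equation}
Here $N$ and $W$ are polynomials in $x$ of degree at most two, and they are extended to complex $t$ as such. Thus $\psi$ is an elliptic integral. We call $(t_0,B,V)$ \emph{admissible} if $t_0\ne\pi/2$ and the following period conditions hold:
\begin{enumerate}
\item[(i)] $\psi(\pi)=m\pi$;
\item[(ii)] along every path which ends at a zero of $W$ and otherwise avoids the zeros of $NW$, the integral $\psi$ converges to an integer multiple of $\pi$.
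\end{enumerate}

\begin{thm}\label{thm:exact}
Let $n\ge3$ and $n\not\equiv2\pmod4$. Then
\[
C_n=\max\frac{V+m}{\sqrt{1+\eps^2}}\,|\sin\psi(t_0)|,
\]
where the maximum is taken over the admissible triples.
\end{thm}

The next theorem shows that the loss in \eqref{eq:main} is very small in every residue class.

\begin{thm}\label{thm:asym}
Let $d_n\in\{0,1,2\}$ be the distance from $n-2$ to $4\Z$. As $n\to\infty$,
\[
C_n=n-1+\frac1n-\frac{\pi^2d_n^2}{8n^2}+o(n^{-2}).
\]
\end{thm}

The proofs rest on the fact that, for an extremal $P$, the function $1-|P|^2$ on the circle is the squared modulus of a polynomial with $n$ simple unimodular zeros. These zeros are counted by the phase $\psi$, and the count splits into two terms:
\[
\frac n2=\frac1\pi\int_0^\pi\frac{V(1-x_0x)}{s\sqrt W}\,dt
+\frac1\pi\int_0^\pi\frac{ms\eps^2(1-x^2)}{N\sqrt W}\,dt .
\]
We estimate the first by Jensen's inequality. The second is the normalized solid angle of an elliptic cone. Both estimates are equalities for the polynomials \eqref{eq:extremal}.

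Several ingredients have predecessors. The duality argument in Section~\ref{s:3} is classical \cite{RS61}. Under $x=\frac12(z+1/z)$, the polynomials \eqref{eq:extremal} belong to the family that Freund and Ruscheweyh \cite{FR86} found in the problem of maximizing, at an imaginary point, a complex polynomial bounded on $[-1,1]$. Yuditskii \cite{Yud99} solved that problem at a general point using elliptic functions. The splitting of a phase into an integral and a solid angle is familiar from the motion of a rigid body \cite{Mon91}. We prove what we need directly and use no result of these papers.

\subsection*{Organization of the paper}
Section~\ref{s:2} contains the lower bound and the degrees $n\le4$. In Section~\ref{s:3} we derive two identities for an extremal polynomial. Sections~\ref{s:4} and \ref{s:5} treat the Jensen term and the solid angle term. Theorems~\ref{thm:main}, \ref{thm:exact} and \ref{thm:asym} are proved in Sections~\ref{s:6}, \ref{s:7} and \ref{s:8}.

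\section{The lower bound and the small degrees}\label{s:2}

Throughout, $m=n/2$ and $x=\cos t$. Polynomials in $x$ are regarded as functions of $t$: their arguments are values of $t$, and primes on them denote $d/dt$.

Let $\E_m$ be the complex span of $\cos(m-j)t$, where $j$ is an integer with $0\le j\le m$. Put $k=\lfloor m\rfloor$, and let $v=1$ for even $n$ and $v=\cos(t/2)$ for odd $n$. Then $\E_m$ consists of the products $v\,p(x)$ with $p$ a polynomial of degree at most $k$. The substitution $T(t)=e^{-imt}P(e^{it})$ identifies $\mathcal R_n$ with $\E_m$, and
\[
|P'(e^{it})|=|L_tT|,\qquad L_tT=T'(t)+imT(t).
\]
Conjugating the coefficients of $P$ replaces $T$ by $\overline T$, and $|L_{-t}T|=|L_t\overline T|$. Hence
\begin{equation}\label{eq:Cn}
C_n=\max\{|L_tT|:\ 0\le t\le\pi,\ T\in\E_m,\ |T|\le1\text{ on }\R\}.
\end{equation}

\begin{prop}\label{prop:lower}
We have $C_n>n-1$ for all $n\ge2$. If $n\equiv2\pmod4$, then $|P_\pm'(\pm i)|\ge\mu_n\norm{P_\pm}$.
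\end{prop}

\begin{proof}
Let $n\equiv2\pmod4$ and $\rho=\rho_n$. On the unit circle,
\[
|P_+(z)|\le|1+i\rho z|^2+|z+i\rho|^2=2(1+\rho^2).
\]
On the other hand,
\begin{equation}\label{eq:rayleigh}
|P_+'(i)|=n+2n\rho+(n-4)\rho^2=2(1+\rho^2)\mu_n,
\end{equation}
because $(1,\rho)$ is an eigenvector of
$\left(\begin{smallmatrix}n&n\\ n&n-4\end{smallmatrix}\right)$
with eigenvalue $2\mu_n$. The case of $P_-$ follows by conjugation. Note that $\mu_n>n-1$.

For the other $n$ we use the example behind the lower bound in \eqref{eq:FRR}. Let $\nu=m-1$ and $T=\cos\nu t+i\sin t\sin\nu t\in\E_m$. Then $|T|\le1$, and $F(t)=|L_tT|^2$ is given by
\[
F(t)=(\nu+m\sin t)^2\sin^2\nu t+\bigl(\cos t\sin\nu t+(m+\nu\sin t)\cos\nu t\bigr)^2 .
\]
We have $F(\pi/2)=(n-1)^2$ and $F'(\pi/2)=-(n-1)\sin\nu\pi$. The derivative is non-zero for odd $n$. If $4\mid n$, it vanishes and
\[
F''(\pi/2)=2+2(n-1)(m-2)>0 .
\]
In both cases $\max F>(n-1)^2$.
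\end{proof}

The three smallest degrees can be handled by interpolation.

\begin{prop}\label{prop:small}
Theorem~\ref{thm:main} holds for $n=2,3,4$.
\end{prop}

\begin{proof}
Assume $\norm P=1$. If $n=2$, then $T=\alpha\cos t+\gamma$ with $|\gamma\pm\alpha|\le1$. So $|\alpha|^2+|\gamma|^2\le1$ and $|L_tT|=|\alpha e^{it}+\gamma|\le\sqrt2=\mu_2$. Equality forces $|\alpha|=|\gamma|$ and $|\gamma\pm\alpha|=1$, hence $\gamma=\pm i\alpha$. Then $P$ is a multiple of $1\pm2iz+z^2$, and so of $P_\pm$.

If $n=3$, then
\[
P'(z)=P(1)\,\frac{3z^2+4z+2}{6}+P(e^{2\pi i/3})\,\frac{3z^2-2z-1}{3}.
\]
At $z=e^{it}$ the numerators have squared moduli $F=17+40x+24x^2$ and $G=20-8x-12x^2$. By the Cauchy--Schwarz inequality,
\[
|P'(z)|^2\le\Bigl(\frac1{108}+\frac1{90}\Bigr)(3F+10G)
=\frac{11}{540}(251+40x-48x^2)<5.29 .
\]
Thus $C_3<2.3<\mu_3$.

If $n=4$, then $T=T(\frac\pi2)(1-x^2)+\frac12T(0)(x^2+x)+\frac12T(\pi)(x^2-x)$. Consequently
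\[
|L_tT|\le2\sqrt{1-x^2}+\tfrac12\bigl(\sqrt{F_+}+\sqrt{F_-}\bigr),
\qquad F_\pm=1+7x^2\pm4x(1+x^2).
\]
Since $F_+F_-=(1+x^2)^2-4x^2(1-2x^2)^2\le(1+x^2)^2$, the second term is at most $\sqrt{1+4x^2}$. Therefore
\[
|L_tT|\le\sqrt{4-4x^2}+\sqrt{1+4x^2}\le\sqrt{10}<1+\sqrt5=\mu_4 . \qedhere
\]
\end{proof}

\section{The extremal pair}\label{s:3}

From now on $n\ge3$. Fix a pair $(T,t_0)$ attaining the maximum in \eqref{eq:Cn}, and put $L=L_{t_0}$. After multiplying $T$ by a unimodular constant, we have
\[
LT=C_n>n-1>m .
\]
Bernstein's inequality gives $|T'|\le m$. At each of the points $0$ and $\pi$, either $T$ or $T'$ vanishes, so $0<t_0<\pi$. Write
\[
x_0=\cos t_0,\qquad s=\sin t_0,\qquad T(t_0)=\xi-i\eta .
\]
Then $\re T'(t_0)=C_n-m\eta$, which shows that $0<\eta\le1$. Define
\begin{equation}\label{eq:V}
V=\frac{C_n}{\eta}-m\ge C_n-m>m-1 .
\end{equation}
At $t=t_0$ we have
\begin{equation}\label{eq:at-t0}
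T'=\eta V-im\xi,\qquad \re(\overline TT')=C_n\xi,\qquad \re(T''+imT')=0 .
\end{equation}
The last relation holds because $t\mapsto|L_tT|$ is maximal at $t_0$.

We first determine the set on which $|T|=1$.

\begin{lem}\label{lem:nodes}
There are exactly $k+1$ points $t_1,\dots,t_{k+1}\in[0,\pi]$ at which $|T|=1$, and there are numbers $p_j>0$ such that
\begin{equation}\label{eq:quad}
LF=\sum_{j=1}^{k+1}p_j\overline{T(t_j)}F(t_j),\qquad F\in\E_m .
\end{equation}
Moreover, $|T|^2+S^2=1$, where $S$ is a real combination of the functions $\sin(m-j)t$ with exactly $n$ zeros in $(-\pi,\pi]$, all simple. Finally, $T$ is the only element of $\E_m$ with $|T|\le1$ and $LT=C_n$.
\end{lem}

\begin{proof}
If $|T|$ were constant, then $P$ would be a multiple of $z^m$ and $C_n\le m$. So $1-|T|^2$ is a non-zero polynomial in $x$ of degree at most $n$, and it is non-negative on $[-1,1]$.

By the Hahn--Banach and Riesz theorems, $L$ is represented by a complex measure on $[0,\pi]$ of total variation $C_n$. Since $LT=C_n$, this measure equals $\sum p_j\overline{T(t_j)}\delta_{t_j}$, where $p_j\ge0$ and $|T(t_j)|=1$. Suppose that at most $k$ of the $p_j$ are positive. Choose a real polynomial $p$ of degree $k$ with simple zeros which include the corresponding points $\cos t_j$. The real function $F=v\,p(x)$ satisfies $LF=0$, so $F(t_0)=F'(t_0)=0$. Then $x_0$ is a double zero of $p$, a contradiction.

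Thus $1-|T|^2$ has at least $k+1$ distinct zeros in $[-1,1]$. Those in $(-1,1)$ have even multiplicity, and $-1$ is not a zero when $n$ is odd. A comparison with the degree shows that there are exactly $k+1$ zeros, and that $1-|T|^2=S^2$ with
\[
S=c\sin t\prod(x-\cos t_j)\quad(n\text{ even}),\qquad
S=c\sin\frac t2\prod(x-\cos t_j)\quad(n\text{ odd}).
\]
Here $c\ne0$ is real, and the products run over the points $t_j\in(0,\pi)$.

Finally, $\sum p_j=C_n$. By \eqref{eq:quad}, any $F\in\E_m$ with $|F|\le1$ and $LF=C_n$ agrees with $T$ at all $k+1$ points $t_j$. Since $v(t_j)\ne0$, this gives $F=T$.
\end{proof}

Put $\omega=S\sin t$. This is a non-zero real multiple of $v\prod_{j=1}^{k+1}(x-\cos t_j)$. We introduce two polynomials in $x$ of degree at most one:
\begin{equation}\label{eq:ell}
\ell=-\frac1\eta\Bigl(\omega(t_0)+\frac{x_0-x}{s}\,L\omega\Bigr),
\qquad
h=V\,\frac{1-x_0x}{s}.
\end{equation}
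Note that $h>0$ on $\R$. Let $\ell_1$ and $h_1=-Vx_0/s$ be their coefficients of $x$.

\begin{lem}\label{lem:identities}
For all real $t$,
\begin{equation}\label{eq:identities}
\im(\ell T)=S\sin t,\qquad \re(\ell T')=-hS .
\end{equation}
In addition,
\begin{equation}\label{eq:leading}
|\ell_1|^2=1+h_1^2/m^2,
\end{equation}
and the coefficient of $\cos(m+1)t$ in $\re(\ell T)$ vanishes if $x_0=0$.
\end{lem}

\begin{proof}
Let $F_j=\omega/(x-\cos t_j)\in\E_m$. By the product rule and \eqref{eq:quad},
\[
-\eta s\,\ell(t_j)=(x_0-\cos t_j)^2LF_j=(x_0-\cos t_j)^2p_j\overline{T(t_j)}F_j(t_j).
\]
So $\ell T$ is real at every $t_j$. Since $\im(\ell T)\in\E_{m+1}$, it is a constant multiple of $\omega$. At $t_0$ we have $\ell=-\omega/\eta$ and $\ell'=-(\omega'+im\omega)/\eta$, and therefore
\[
\ell T=-\omega T/\eta,\qquad (\ell T)'=-(\omega'T+\omega C_n)/\eta .
\]
The imaginary parts are $\omega$ and $\omega'$, which do not both vanish. Hence the constant is $1$, and the first identity follows.

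At a zero of $S$, the number $\ell T$ is real and $\overline TT'$ is purely imaginary. So $\ell T'=(\ell T)(\overline TT')$ is purely imaginary there. As $\re(\ell T')$ is a combination of the functions $\sin(m+1-j)t$, it equals $-gS$, where $g$ is a real polynomial in $x$ of degree at most one. To show that $g=h$, it is enough to check that
\begin{equation}\label{eq:g}
g(t_0)=Vs,\qquad g'(t_0)=Vx_0 .
\end{equation}

Suppose that $S(t_0)\ne0$. By \eqref{eq:at-t0}, at $t_0$ we have $gS=V\omega$ and
\[
(gS)'=\frac1\eta\re\bigl(\omega'T'+\omega(T''+imT')\bigr)=V\omega' .
\]
Thus $g-V\sin t$ has a double zero at $t_0$, which is \eqref{eq:g}.

Suppose that $S(t_0)=0$. Then $\ell$ is real and non-zero, so the two identities give
\[
\sin t\,\re T'=-g\,\im T .
\]
Since $|T|$ takes its maximum $1$ at $t_0$, \eqref{eq:at-t0} shows that $\xi=0$, $\eta=1$, $T'(t_0)=V$ and $\re T''(t_0)=0$. Evaluating the last display and its derivative at $t_0$ gives \eqref{eq:g} again.

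Finally, let $\alpha$ be the coefficient of $\cos mt$ in $T$, and let $\gamma\ne0$ be that of $\sin mt$ in $S$. The highest frequencies in $|T|^2+S^2=1$ and in \eqref{eq:identities} give
\[
|\alpha|=|\gamma|,\qquad \im(\ell_1\alpha)=-\gamma,\qquad m\re(\ell_1\alpha)=h_1\gamma .
\]
The remaining assertions follow.
\end{proof}

\section{The phase and the Jensen term}\label{s:4}

Set
\[
R=\re(\ell T),\qquad N=|\ell|^2,\qquad W=N+\sin^2t,\qquad
\eps=\frac{|\ell(t_0)|}{s}=\frac{|S(t_0)|}{\eta}.
\]
We shall see that this agrees with the notation of the introduction. By \eqref{eq:ell}, $\ell$ can vanish on $[0,\pi]$ only at $t_0$, so $W>0$ on $\R$. From $\ell T=R+iS\sin t$ and $|T|^2=1-S^2$ we obtain
\begin{equation}\label{eq:pell}
R^2+WS^2=N .
\end{equation}
We also put
\[
\theta=\arctan\eps,\qquad U=V\cos\theta .
\]

\begin{lem}\label{lem:jensen}
We have
\[
\frac1\pi\int_0^\pi\frac{h}{\sqrt W}\,dt\ge\Bigl(\frac{s}{U^2}+\frac{1-s}{m^2}\Bigr)^{-1/2}.
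\]
\end{lem}

\begin{proof}
By \eqref{eq:leading}, the polynomial $W-h^2/m^2$ has degree at most one in $x$. Its value at $t_0$ is $s^2(1+\eps^2-V^2/m^2)$. Moreover,
\[
\frac1\pi\int_0^\pi\frac{dt}{(1-x_0x)^2}=\frac1{s^3},
\qquad
\int_0^\pi\frac{x-x_0}{(1-x_0x)^2}\,dt=\Bigl[\frac{\sin t}{1-x_0x}\Bigr]_0^\pi=0 .
\]
It follows that
\[
\frac1\pi\int_0^\pi\frac W{h^2}\,dt
=\frac1{m^2}+\frac{s}{V^2}\Bigl(1+\eps^2-\frac{V^2}{m^2}\Bigr)
=\frac s{U^2}+\frac{1-s}{m^2}.
\]
Now apply Jensen's inequality to the convex function $r\mapsto r^{-1/2}$.
\end{proof}

Next we count the zeros of $S$. We use the following observation: if $\psi'$ is positive and even, and $e^{2i\psi}$ is $2\pi$-periodic, then $\frac2\pi\int_0^\pi\psi'\,dt$ is the number of zeros of $\sin\psi$ in $(-\pi,\pi]$.

\begin{lem}\label{lem:phase}
We have $S(t_0)\ne0$. Let $B=s\omega'(t_0)/\omega(t_0)$. Then \eqref{eq:eps} holds, and $N,W$ are the functions in \eqref{eq:data}. With $H$ and $\psi$ as in \eqref{eq:data}, and with a suitable sign of $S$,
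\begin{equation}\label{eq:phase}
R=\sqrt N\cos\psi,\qquad \sqrt W\,S=\sqrt N\sin\psi,\qquad \psi(\pi)=m\pi .
\end{equation}
Furthermore, $|\cos\psi(t_0)|=|\xi|$ and
\begin{equation}\label{eq:value}
C_n=(U+m\cos\theta)\,|\sin\psi(t_0)| .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $S(t_0)=0$. Then $\ell$ is a real multiple of $x-x_0$, and $S/\ell$ is smooth with $n-2$ zeros in $(-\pi,\pi]$. By \eqref{eq:pell} we may write $\re T+i\sqrt WS/\ell=e^{i\phi}$ with $\phi$ real and smooth. The second identity in \eqref{eq:identities} gives $\phi'=h/\sqrt W$. Hence the integral in Lemma~\ref{lem:jensen} equals $m-1$. But that lemma bounds it below by $\min(U,m)$, and here $U=V>m-1$. This is a contradiction.

Thus $\eps>0$, and \eqref{eq:ell} becomes
\begin{equation}\label{eq:ell2}
\ell=\pm\eps\Bigl(s+\frac{x_0-x}{s}(B+ims)\Bigr).
\end{equation}
This gives the formula for $N$, and it turns \eqref{eq:leading} into \eqref{eq:eps}. It also gives
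\begin{equation}\label{eq:H}
\im\frac{\ell'}{\ell}=\frac{ms\eps^2\sin t}{N},
\qquad\text{so that}\qquad
H=h+\sin t\,\im\frac{\ell'}\ell>0 .
\end{equation}

Changing the sign of $S$ changes those of $\ell$ and $R$, so we may assume that $R(0)>0$. By \eqref{eq:pell}, $R+i\sqrt WS=\sqrt Ne^{i\phi}$ with $\phi$ smooth and $\phi(0)=0$. Take real parts in $\ell T'=(\ell T)'-(\ell'/\ell)\ell T$ and use \eqref{eq:identities}. The result is
\begin{equation}\label{eq:ode}
R'-\frac{N'}{2N}R=-HS .
\end{equation}
The left side equals $-\sqrt WS\phi'$. So $\phi'=H/\sqrt W$, that is, $\phi=\psi$. As $S$ has $n$ zeros in a period, $\psi(\pi)=m\pi$.

Since $\ell(t_0)$ is real, $|\cos\psi(t_0)|=|\xi|$. The identity $|T|^2+S^2=1$ at $t_0$ reads $\xi^2+\eta^2(1+\eps^2)=1$, so $\eta=|\sin\psi(t_0)|\cos\theta$. Now \eqref{eq:value} follows from $C_n=\eta(V+m)$.
\end{proof}

Define
\[
J=\frac1\pi\int_0^\pi\frac{\sin t}{\sqrt W}\,\im\frac{\ell'}{\ell}\,dt>0,
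\qquad u=\frac Um,\qquad q(u)=\frac{2u^2}{1+u}.
\]
The two lemmas combine to give an upper bound for $J$.

\begin{cor}\label{cor:upperJ}
We have $U<m$ and
\begin{equation}\label{eq:upperJ}
J\le\frac{s\,(m-U)}{s+(1-s)q(u)}\le m-U .
\end{equation}
\end{cor}

\begin{proof}
Let $D=s+(1-s)u^2$. By \eqref{eq:phase}, \eqref{eq:H} and Lemma~\ref{lem:jensen},
\[
0<J\le m-\frac{mu}{\sqrt D}=\frac{ms(1-u^2)}{D+u\sqrt D}.
\]
In particular, $u<1$. Concavity of the square root gives $\sqrt D\ge s+(1-s)u$. Hence $D+u\sqrt D\ge s(1+u)+2(1-s)u^2$, and \eqref{eq:upperJ} follows.
\end{proof}

\section{The solid angle term}\label{s:5}

As $t$ runs over $[0,\pi]$, the point $\ell$ traces a segment which misses the origin, and $\arg\ell$ increases by an angle $2\delta\in(0,\pi)$. Put
\[
a=\tan\delta,\qquad b=\max_{0\le t\le\pi}\frac{\sin t}{|\ell|}.
\]

\begin{lem}\label{lem:cone}
We have
\[
J=\frac1{2\pi}\iint_{Y^2/a^2+Z^2/b^2\le1}\frac{dY\,dZ}{(1+Y^2+Z^2)^{3/2}} .
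\]
\end{lem}

\begin{proof}
Let $\varphi\in[-\delta,\delta]$ be the argument of $\ell$, measured from the bisector of the angle. From $\ell=\frac{1+x}2\ell(0)+\frac{1-x}2\ell(\pi)$ we get
\[
|\ell|\sin(\delta-\varphi)=\frac{1+x}2|\ell(0)|\sin2\delta,\qquad
|\ell|\sin(\delta+\varphi)=\frac{1-x}2|\ell(\pi)|\sin2\delta .
\]
So $\sin^2t/|\ell|^2$ is a constant multiple of $\sin(\delta-\varphi)\sin(\delta+\varphi)$. By the definition of $b$,
\[
\frac{\sin^2t}{|\ell|^2}=b^2\Bigl(\cos^2\varphi-\frac{\sin^2\varphi}{a^2}\Bigr).
\]
Consider the cone $\{X>0,\ Y^2/a^2+Z^2/b^2\le X^2\}$. In terms of the longitude $\varphi$ and the latitude $\chi$, it meets the unit sphere in the set where $|\varphi|\le\delta$ and $|\tan\chi|\le\sin t/|\ell|$. The last condition means $|\sin\chi|\le\sin t/\sqrt W$. The area of this set is therefore
\[
\int_{-\delta}^{\delta}\frac{2\sin t}{\sqrt W}\,d\varphi=2\pi J .
\]
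Central projection onto the plane $X=1$ gives the stated formula.
\end{proof}

We now bound the two semi-axes from below.

\begin{lem}\label{lem:axes}
We have $b\ge1/\eps$. If $n\ge5$ and $V^2\ge5/2$, then $a\ge s/\eps$.
\end{lem}

\begin{proof}
For the first assertion, take $t=t_0$ in the definition of $b$. For the second, put $\beta=B-x_0$ and $\sigma=ms$. By \eqref{eq:ell2},
\begin{equation}\label{eq:ends}
\frac{\ell(0)}{\ell(t_0)}=\frac{1-\beta-i\sigma}{1+x_0},\qquad
\frac{\ell(\pi)}{\ell(t_0)}=\frac{1+\beta+i\sigma}{1-x_0}.
\end{equation}
Thus $2\delta=\arg\bigl((1+i\sigma)^2-\beta^2\bigr)$, and
\[
a-\frac1a=-2\cot2\delta=\sigma-\frac1\sigma+\frac{\beta^2}{\sigma}.
\]
It follows that $\lambda=a/\sigma\ge1$ and
\[
\beta^2=(\lambda-1)(\sigma^2+1/\lambda)\le(\lambda-1)(\sigma^2+1).
\]
Let $K=\sigma^2+\frac52x_0^2$. Since $m^2\ge5$, we have $\sigma^2+15x_0^2\ge5$, which is the same as $\frac53(\sigma^2+1)\le2K$. Using $B^2\le\frac53\beta^2+\frac52x_0^2$, we obtain
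\[
B^2+\sigma^2\le K+2(\lambda-1)K\le\lambda^2K .
\]
On the other hand, \eqref{eq:eps} gives $m^2\eps^2(B^2+\sigma^2)=\sigma^2+V^2x_0^2\ge K$. Hence $m\eps\lambda\ge1$, that is, $a\eps\ge s$.
\end{proof}

Write
\[
y=\sin\theta,\qquad \kappa=\frac{(1-y)(2+y)}4\in\Bigl(0,\frac12\Bigr).
\]

\begin{prop}\label{prop:lowerJ}
If $n\ge5$ and $V^2\ge5/2$, then
\begin{equation}\label{eq:lowerJ}
J\ge\frac{s(1-y)}{1-(1-s^2)\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Let $A=1/\eps$, so that $1+A^2=y^{-2}$. By Lemma~\ref{lem:axes}, we may shrink the ellipse in Lemma~\ref{lem:cone} to the one with semi-axes $sA$ and $A$. Substitute $Y=sA\varrho\cos\varphi$ and $Z=A\varrho\sin\varphi$, and apply Jensen's inequality in $\varphi$. With $r^2=1+\frac12(1+s^2)A^2$, this gives
\[
J\ge sA^2\int_0^1\frac{\varrho\,d\varrho}{\bigl(1+(r^2-1)\varrho^2\bigr)^{3/2}}=\frac{sA^2}{r^2+r}.
\]
Now $r^2=y^{-2}-\frac12(1-s^2)A^2$, and so $r\le y^{-1}-\frac14(1-s^2)A^2y$. Since $y^{-2}+y^{-1}=A^2/(1-y)$,
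\[
r^2+r\le\frac{A^2}{1-y}\bigl(1-(1-s^2)\kappa\bigr).
\]
This proves \eqref{eq:lowerJ}.
\end{proof}

Comparing the two bounds for $J$ yields our main estimate. Let $\theta_0=\arctan(1/m)$.

\begin{cor}\label{cor:key}
If $n\ge5$ and $V^2\ge5/2$, then
\begin{equation}\label{eq:key}
\begin{aligned}
\mu_n-(U+m\cos\theta)\ge{}&\sqrt{m^2+1}\,\bigl(1-\cos(\theta-\theta_0)\bigr)\\
&+(1-y)(1-s)\,\frac{(1+s)\kappa+q(u)-1}{1-(1-s^2)\kappa}.
\end{aligned}
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:upperJ} and \eqref{eq:lowerJ},
\[
m-U\ge(1-y)\,\frac{1-(1-s)(1-q(u))}{1-(1-s^2)\kappa}.
\]
So $m-U-(1-y)$ is at least the last term of \eqref{eq:key}. It remains to use $\mu_n=m-1+\sqrt{m^2+1}$ and $m\cos\theta+y=\sqrt{m^2+1}\cos(\theta-\theta_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:6}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions~\ref{prop:lower} and \ref{prop:small}, we may assume that $n\ge5$. Suppose that $C_n\ge\mu_n$, and let $(T,t_0)$ be any extremal pair. By \eqref{eq:V},
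\[
V\ge\sqrt{m^2+1}-1\ge\tfrac12\sqrt{29}-1>\tfrac{27}{16}.
\]
Thus $V^2>5/2$, and Corollary~\ref{cor:key} applies. By \eqref{eq:value}, the left side of \eqref{eq:key} is at most $0$. This means that
\[
u\ge\frac{\sqrt{m^2+1}-1}{m}+1-\cos\theta\ge\frac{27}{40}+\frac{y^2}2,
\]
where we used that $(\sqrt{m^2+1}-1)/m$ increases with $m$. The function $q$ is increasing and convex, with $q(27/40)>0.544$ and $q'(27/40)>1.28$. Therefore $q(u)\ge0.544+0.64y^2$, and
\[
(1+s)\kappa+q(u)-1\ge\kappa+q(u)-1\ge0.044-0.25y+0.39y^2>0 ,
\]
because $0.25^2<4\cdot0.044\cdot0.39$.

Both terms on the right side of \eqref{eq:key} are thus non-negative, and so they vanish, as does the left side. We conclude that
\[
s=1,\qquad \eps=\frac1m,\qquad U+m\cos\theta=\mu_n .
\]
By \eqref{eq:value}, $C_n=\mu_n$ and $\cos\psi(t_0)=0$. In particular, \eqref{eq:main} holds for every $n$.

It remains to discuss equality. We have found that $t_0=\pi/2$, and \eqref{eq:eps} now forces $B=0$. Then $H$ and $W$ are even functions of $x$, so $\psi(\pi/2)=\frac12\psi(\pi)=m\pi/2$. Hence $\cos(m\pi/2)=0$, which means that $n\equiv2\pmod4$.

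For such $n$, Proposition~\ref{prop:lower} shows that $P_\pm$ give equality, with the maximum of $|P_\pm'|$ attained at $\pm i$. If $P\ne0$ is any polynomial giving equality, then by the above $|P'|$ attains its maximum at $i$ or at $-i$. In the first case, the uniqueness statement of Lemma~\ref{lem:nodes} shows that $P$ is a multiple of $P_+$. In the second case, conjugating the coefficients shows that it is a multiple of $P_-$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{s:7}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We first show that the triple $(t_0,B,V)$ of an extremal pair is admissible. By \eqref{eq:value}, it then gives the value $C_n$.

Suppose that $t_0=\pi/2$. Then $R\in\E_m$ by Lemma~\ref{lem:identities}, and $W=1+\eps^2-2\eps^2Bx$. The frequency $2m+1$ in \eqref{eq:pell} shows that $B=0$. This has two consequences. First, $\psi(t_0)=m\pi/2$ by symmetry. Second, $S'(t_0)=0$, so $C_n\xi=-S(t_0)S'(t_0)=0$ by \eqref{eq:at-t0}, and hence $\cos\psi(t_0)=0$. Together these give $n\equiv2\pmod4$, which is excluded.

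Condition (i) is part of \eqref{eq:phase}. The functions $N$ and $W$ have no common zero, since $W-N=1-x^2$ and $N>0$ for real $x$. The identity $\sqrt WS=\sqrt N\sin\psi$ persists under analytic continuation. So $\sin\psi\to0$ as $t$ approaches a zero of $W$, and (ii) follows.

Conversely, let $(t_0,B,V)$ be admissible. Define $\ell$ by \eqref{eq:ell2} with the plus sign, and let $\tilde\ell$ be the polynomial with conjugate coefficients. Then $N=\ell\tilde\ell$, and with $h=V(1-x_0x)/s$,
\begin{equation}\label{eq:Hcomplex}
H=h+\frac{\sin t}{2i}\Bigl(\frac{\ell'}{\ell}-\frac{\tilde\ell'}{\tilde\ell}\Bigr).
\end{equation}
On the real line, put $R=\sqrt N\cos\psi$ and $S=\sqrt{N/W}\sin\psi$. These functions satisfy \eqref{eq:ode}.

We claim that $R$ and $S$ are entire. They continue along every path which avoids the zeros of $NW$. A zero of $N$ is simple, and $W=\sin^2t\ne0$ there. By \eqref{eq:Hcomplex}, $i\psi'$ has a simple pole there with residue $\pm\frac12$. So both functions $\sqrt Ne^{\pm i\psi}$ are analytic there, on every branch. A zero of $W$ has order one or two, and in the second case (ii) forces $H$ to vanish at it. In either case (ii) shows that locally $\psi=j\pi+\sqrt W g$, with $j\in\Z$ and $g$ analytic. So $\cos\psi$ and $\sin\psi/\sqrt W$ are analytic there. The claim follows from the monodromy theorem.

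The function $R$ is even and $S$ is odd. By (i), both are multiplied by $(-1)^n$ when $t$ increases by $2\pi$. For large $x$, \eqref{eq:eps} gives $H=h_1x+O(1)$ and $W=(h_1x/m)^2+O(|x|)$, where $h_1=-Vx_0/s\ne0$. Hence $\psi'=\pm m+O(e^{-|\im t|})$, and
\[
R=O\bigl(e^{(m+1)|\im t|}\bigr),\qquad S=O\bigl(e^{m|\im t|}\bigr).
\]
Multiply \eqref{eq:ode} by $N$ and evaluate at a zero of $\ell$, using \eqref{eq:Hcomplex}. This gives $R+iS\sin t=0$ at that zero. Therefore
\[
T=\frac{R+iS\sin t}{\ell}
\]
is entire. Its parity, periodicity and growth show that $T\in\E_m$. On the real line,
\[
T=\frac{|\ell|}{\ell}\Bigl(\cos\psi+i\,\frac{\sin t}{\sqrt W}\sin\psi\Bigr),
\]
so $|T|\le1$. At $t_0$ the factor $|\ell|/\ell$ has value $1$ and derivative $-im$. Consequently
\[
C_n\ge|\re L_{t_0}T|=\psi'(t_0)\,|\sin\psi(t_0)|=\frac{V+m}{\sqrt{1+\eps^2}}\,|\sin\psi(t_0)| . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:asym}}\label{s:8}

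We start with a construction of nearly extremal polynomials.

\begin{lem}\label{lem:asym-lower}
As $n\to\infty$, we have $C_n\ge\mu_n-\dfrac{\pi^2d_n^2}{8n^2}+O(n^{-3})$.
\end{lem}

\begin{proof}
Let $\zeta$ be a solution of $\zeta^{n-2}=1$ nearest to $i$, and put $p=\re\zeta$. Then
\[
|p|=\sin\frac{\pi d_n}{2(n-2)}=\frac{\pi d_n}{2n}+O(n^{-2}).
\]
Let $\rho=\rho_n=1-2/n+O(n^{-2})$. Define $\tau\in(-1,1)$ by $\tau/(1+\tau^2)=\rho p/(1+\rho^2)$, so that $\tau=p/2+O(n^{-3})$. Put
\[
f(z)=\frac{1+\tau^2}{2(1+\rho^2)}\Bigl(\frac{1-\rho\bar\zeta z}{1-\tau z}\Bigr)^2,
\qquad G(z)=f(z)+z^nf(1/z).
\]
The choice of $\tau$ gives $|f(z)|+|f(\bar z)|=1$ on the unit circle, so $|G|\le1$ there. With $\Lambda=zf'/f$,
\begin{equation}\label{eq:G}
\zeta G'(\zeta)=\zeta^nf(\bar\zeta)\bigl(n-\Lambda(\bar\zeta)\bigr)+f(\zeta)\Lambda(\zeta).
\end{equation}
Direct computation gives
\begin{align*}
|f(\zeta)|&=1-|f(\bar\zeta)|=\frac{(1-\rho)^2}{2(1+\rho^2)-4\rho p^2}
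=\frac{(1-\rho)^2}{2(1+\rho^2)}+O(n^{-4}),\\
\Lambda(\zeta)&=-\frac{2\rho}{1-\rho}+O(n^{-1}),\\
\re\Lambda(\bar\zeta)&=\frac{1-\tau^2}{1+\tau^2-2\tau p}-\frac{1-\rho^2}{(1+\rho)^2-4\rho p^2}
=1+\frac{p^2}2-\frac{1-\rho}{1+\rho}+O(n^{-3}).
\end{align*}
Since $\zeta^n=\zeta^2=-1+O(n^{-1})$, the numbers $f(\zeta)$ and $-\zeta^nf(\bar\zeta)$ have arguments $O(n^{-1})$. Project \eqref{eq:G} onto the direction of $\zeta^nf(\bar\zeta)$ and use \eqref{eq:rayleigh}, whose second equality holds for every $n$. We obtain
\begin{align*}
|G'(\zeta)|&\ge\frac{(1+\rho)^2}{2(1+\rho^2)}\Bigl(n-1+\frac{1-\rho}{1+\rho}\Bigr)
+\frac{\rho(1-\rho)}{1+\rho^2}-\frac{p^2}2+O(n^{-3})\\
&=\mu_n-\frac{p^2}2+O(n^{-3}).
\end{align*}
Finally, replace $f$ by its Taylor polynomial of degree $6$. As $\tau=O(n^{-1})$, this changes $G$ by $O(n^{-5})$ and $G'$ by $O(n^{-4})$ on the circle, and it turns $G$ into an element of $\mathcal R_n$.
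\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
In view of Lemma~\ref{lem:asym-lower}, only the upper bound is needed. For each large $n$, take an extremal pair. We have $U<m$ and $U+m\cos\theta\ge C_n>2m-1$. Hence
\[
U>m-1,\qquad \cos\theta>1-\frac1m,\qquad |\sin\psi(t_0)|\to1 .
\]
In particular, $y\to0$, $\kappa\to\frac12$ and $q(u)\to1$. So \eqref{eq:key} and \eqref{eq:value} give
\begin{equation}\label{eq:deficit}
\mu_n-C_n\ge\sqrt{m^2+1}\,\bigl(1-\cos(\theta-\theta_0)\bigr)+\Bigl(\frac12-o(1)\Bigr)x_0^2 .
\end{equation}
The left side is $O(m^{-2})$ by Lemma~\ref{lem:asym-lower}. Thus $x_0=O(m^{-1})$ and $\theta=\theta_0+O(m^{-3/2})$. It follows that $m\eps\to1$, and then \eqref{eq:eps} shows that $B=o(m)$. By \eqref{eq:lowerJ} and \eqref{eq:upperJ},
\[
1-o(1)\le J\le m-U<1 .
\]
Hence $J\to1$ and $V=m-1+o(1)$.

We now evaluate $\psi(t_0)$ from the two terms of $H$ in \eqref{eq:H}. Taylor's formula in $x$ gives, uniformly for real $t$,
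\[
W=s^2(1+\eps^2)-2(x_0+\eps^2B)(x-x_0)+\frac{h_1^2}{m^2}(x-x_0)^2=1-2x_0x+o(m^{-1}).
\]
Since $h=V\bigl(1-x_0x+O(m^{-2})\bigr)$, we get $h/\sqrt W=m-1+o(1)$ uniformly. For the second term, note that
\[
0\le\int_0^{t_0}\Bigl(1-\frac{\sin t}{\sqrt W}\Bigr)\im\frac{\ell'}{\ell}\,dt\le2\delta-\pi J\le\pi(1-J)=o(1).
\]
By \eqref{eq:ends}, the integral of $\im(\ell'/\ell)$ over $[0,t_0]$ equals $\arg(1-\beta+i\sigma)$, which tends to $\pi/2$. Altogether,
\[
\psi(t_0)=(m-1)t_0+\frac\pi2+o(1).
\]
As $|\sin\psi(t_0)|\to1$, the distance from $(m-1)t_0$ to $\pi\Z$ tends to $0$. The distance from $(m-1)\pi/2$ to $\pi\Z$ is $\pi d_n/4$. Therefore
\[
(m-1)\Bigl|t_0-\frac\pi2\Bigr|\ge\frac{\pi d_n}4-o(1),
\qquad\text{and so}\qquad
n|x_0|\ge\frac{\pi d_n}{2}-o(1).
\]
Inserting this in \eqref{eq:deficit} gives $\mu_n-C_n\ge\pi^2d_n^2/(8n^2)-o(n^{-2})$. Since $\mu_n=n-1+1/n+O(n^{-3})$, the proof is complete.
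\end{proof}

\end{document}
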